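\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Lifetime of the photon blockade in the cavity dynamical Casimir effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resonant intracavity detector with an even number $N$ of levels is known to limit the dynamical Casimir effect to at most $N-2$ photons when the modulation depth $\varepsilon$ is small. I derive the law by which this blockade decays through tunneling in the photon number. The law has the exact exponent and prefactor as $\varepsilon\to0$, and holds uniformly in time for every even $N$ and all nonzero couplings. The exponent is $4\mu^2/\varepsilon^2$, where $\mu$ is the smallest positive eigenvalue of the dipole matrix. For a $2$-level atom the rate is $\sqrt{8/\pi}\,g\exp(-4g^2/\varepsilon^2)$. I also prove that, in the same limit, no detector of equal coupling strength can hold the field more than four times as long, even with continuous monitoring and feedback.
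\end{abstract}

\maketitle

\section{Introduction}

In the cavity dynamical Casimir effect (DCE), photon pairs are created from vacuum when the frequency of a field mode is modulated at about twice its mean value. Theory and experiments are surveyed in \cite{rev}. A detector placed inside the cavity can change this process drastically. It was found in \cite{pla} that a strongly coupled $2$-level atom stops the photon growth. The general rule was obtained in \cite{Nlevel} and is the central result of \cite{source}. For a resonant $N$-level ladder atom under weak modulation, the photon number grows without limit if $N$ is odd, while at most $N-2$ photons appear if $N$ is even. I call the second regime the \emph{photon blockade}. Other treatments use small unitary transformations \cite{2level}, microscopic models \cite{sousa} or approximate Lie-algebraic propagators \cite{lie}.

The rule rests on neglecting off-resonant transitions between dressed states. However, the modulation term grows like the photon number $n$, whereas the level splittings grow like $\sqrt n$. The blockade is therefore a barrier of finite width, and the leakage through it is invisible at every order of perturbation theory. To my knowledge its lifetime has not been calculated, even for $N=2$.

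Here I obtain the decay law for all even $N$, equations (\ref{law}) and (\ref{rate}). I then ask whether a more elaborate detector could do better. The answer is the bound (\ref{bound}), which a single $2$-level atom attains within a factor of four.

Section \ref{CIM} sets up the monitored cavity and section \ref{ladder} describes the ladder atom. Related work is discussed in section \ref{QNO}. The results are stated and proved in section \ref{results}. Sections \ref{future} and \ref{summary} give their limitations and a summary.

\section{Cavity with a monitored detector}\label{CIM}

Let the cavity frequency be $\omega_0+\varepsilon\sin(2\omega_0t)$, and put $\hbar=1$ and $\beta=\varepsilon/4>0$. In the rotating frame and under the Rotating Wave Approximation (RWA), a mode coupled linearly to a detector is described by \cite{law,source}
\begin{equation}
\hat H(t)=i\beta(\hat a^{\dagger2}-\hat a^2)+\frac{\hat x_+X(t)+\hat x_-Y(t)}{\sqrt2}+H_d(t),\label{Hgen}
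\end{equation}
where $\hat a=(\hat x_++i\hat x_-)/\sqrt2$. The Hermitian matrices $X,Y,H_d$ act on the detector. Continuous readout of the detector leads to
\begin{equation}
\dot{\hat\rho}=-i[\hat H,\hat\rho]+\sum_i\Big(L_i\hat\rho L_i^\dagger-\tfrac12\{L_i^\dagger L_i,\hat\rho\}\Big),\label{master}
\end{equation}
with jump operators $L_i(t)$ acting on the detector only. All these matrices are piecewise continuous in $t$. The detector may have any finite dimension, so it may include a memory that stores clicks and applies feedback.

The field starts in vacuum. I fix an integer $n_*$ and study the probability $P(t)$ that the cavity contains at most $n_*$ photons.

\section{Ladder atom with even $N$}\label{ladder}

For the dissipationless resonant ladder atom of \cite{source},
\begin{equation}
\hat H=i\beta(\hat a^{\dagger2}-\hat a^2)+V,\qquad V=\sum_{j=1}^{N-1}g_j(\hat a\hat\sigma_{j+1,j}+H.c.),\label{H}
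\end{equation}
where $\hat\sigma_{k,j}=|\mathbf k\rangle\langle\mathbf j|$ and the initial state is $|\mathbf1,0\rangle$. I take $N$ even and choose phases so that all $g_j>0$.

The \emph{dipole matrix} $X=\sum_jg_j(\hat\sigma_{j+1,j}+H.c.)$ has simple nonzero eigenvalues $\mu_b=-\mu_{-b}$, with $b=\pm1,\dots,\pm N/2$ and $0<\mu_1<\mu_2<\dots$. Its real unit eigenvectors can be chosen so that $v_{-b}(j)=(-1)^jv_b(j)$. Define
\begin{equation}
s_b=\sum_j\left(j-\tfrac32\right)v_b(j)^2,\qquad \nu_b=\frac{\mu_b^2}{4\beta^2},
\end{equation}
and write $\mu,v,s,\nu$ for the quantities with $b=1$.

Only even excitation numbers $m$ occur. The $m$-th block has the basis $|\mathbf j,m-j+1\rangle$, $j\le\min(N,m+1)$. In it $V$ is a symmetric tridiagonal matrix $V_m$ with zero diagonal and $(V_m)_{j,j+1}=g_j\sqrt{m-j+1}$. The operator $\hat a^{\dagger2}$ maps block $m$ to block $m+2$ by a matrix $A_m$ whose nonzero entries are $(A_m)_{jj}=\sqrt{(m-j+2)(m-j+3)}$. Writing the components of a state as $(-i)^{m/2}y_m$ gives
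\begin{equation}
(\hat Hy)_m=V_my_m-\beta\,(A_{m-2}y_{m-2}+A_m^Ty_{m+2}).\label{jacobi}
\end{equation}
Since $\sum_m\|A_m\|^{-1}=\infty$, this block Jacobi matrix is essentially self-adjoint by Carleman's criterion \cite{berez}.

For $m\ge N$ the matrix $V_m$ is invertible. For $m=0,2,\dots,N-2$ it has one unit null vector $\phi_m$, the \emph{dark state} of \cite{Nlevel}. This vector lives on odd $j$ and has signs $(-1)^{(j-1)/2}$. On the dark states $\hat H$ compresses to $-\beta T$, where $T$ is tridiagonal with zero diagonal and $T_{m+2,m}=\langle\phi_{m+2},A_m\phi_m\rangle>0$. Let
\begin{equation}
T\chi_k=-2\zeta_k\chi_k,\qquad \Phi_k=\sum_m\chi_k(m)\phi_m,\qquad E_k=2\beta\zeta_k,
\end{equation}
with real unit vectors $\chi_k$, $k=1,\dots,N/2$. The $\zeta_k$ are distinct, and the end components $\chi_k(0)$ and $\chi_k(N-2)$ are nonzero. The approximation of \cite{Nlevel,source} amounts to treating the $\Phi_k$ as stationary.

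The leakage out of the dark states is described by the $\beta$-independent vectors
\begin{equation}
f_{N-2}=\phi_{N-2},\qquad f_m=V_m^{-1}A_{m-2}f_{m-2}\quad(m\ge N).\label{f}
\end{equation}
They can never become orthogonal to $v$. To see this, multiply the $j$-th basis vector by $(-1)^{\lfloor(j-1)/2\rfloor}$. The matrices $V_m$ and $X$ connect odd with even levels through a positive bidiagonal block, whose inverse is a full triangular matrix with checkerboard signs. In the new basis, therefore, $\phi_{N-2}$, $A_m$, $V_m^{-1}$ and $X^{-1}$ have nonnegative entries, and $X^{-1}$ is irreducible. By the Perron--Frobenius theorem its top eigenvector $v$ can be taken strictly positive. Since $f_m$ is nonnegative and nonzero,
\begin{equation}
|\langle v_{\pm1},f_m\rangle|\ge\|f_m\|\min_j|v(j)|>0.\label{PF}
\end{equation}
The two overlaps have equal modulus because $f_m$ lives on levels of one parity.

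\section{Relationship with driven cavity QED}\label{QNO}

The Hamiltonian (\ref{H}) also describes an atom inside a degenerate parametric amplifier. Below threshold, a squeezing transformation maps the detuned $2$-level problem onto a generalized Rabi model \cite{leroux,agarwal}. That map does not exist at the resonance considered here. For a \emph{linear} drive, the blockade breaks down at a finite drive amplitude \cite{alsing}. With several atoms it does so in stages set by the eigenvalues of the collective dipole \cite{karm}. The channels used below are the dressed-state ladders of that work. Dynamical tunneling in the linearly driven Jaynes--Cummings model was studied in \cite{peano}.

My tools are classical. They are the discrete WKB method \cite{braun,costin}, the weak-coupling analysis of a level embedded in a continuum \cite{friedrichs}, positive commutators \cite{kato} and Carleman's quenching functions \cite{aizenberg}. The estimates needed are derived below.

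\section{Analytical results}\label{results}

\subsection{Resonant $N$-level atom}

\textbf{Result 1.} \emph{Fix an even $N$, couplings $g_j>0$ and $n_*\ge N-2$. For the Hamiltonian (\ref{H}) and the initial state $|\mathbf1,0\rangle$,
\begin{equation}
\lim_{\beta\to0}\ \sup_{t\ge0}\Big|P(t)-\sum_{k=1}^{N/2}\chi_k(0)^2e^{-\gamma_kt}\Big|=0,\label{law}
\end{equation}
where
\begin{equation}
\gamma_k=K\,\chi_k(N-2)^2\cosh(\pi\zeta_k)\;\mu\Big(\frac\mu\beta\Big)^{N-2-s}\exp\Big(-\frac{\mu^2}{4\beta^2}\Big).\label{rate}
\end{equation}
The constant $K$ is finite and positive. It is the limit, with error $O(1/m)$, of}
\begin{equation}
K_m=2\mu^{m-N+2}\,m^{(1+s)/2}(e/m)^{m/2}\langle v,f_m\rangle^2.\label{K}
\end{equation}

The proof occupies the next four subsections. The first three compute the probability current carried away from $\Phi_k$, and the fourth converts it into the decay law.

I write the energy as $E=2\beta\zeta$, with $\zeta$ bounded, and use a large even matching index $m_0$. Constants denoted by $C$, or implicit in $O(1/m)$ and $O(1/m_0)$, do not depend on $\beta$, $m$ or $m_0$. The symbols $o(1)$ and $O(\beta)$ refer to $\beta\to0$ at fixed $m_0$, uniformly in $\zeta$.

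\subsection{Separation of channels}

Let $D_m=\mathrm{diag}\sqrt{m-j+3/2}$ and $\Xi=\mathrm{diag}(j-3/2)$. Expanding the matrix entries gives
\begin{align}
D_m^{-1}A_mD_{m+2}^{-1}&=1+O(m^{-2}),\nonumber\\
\sqrt m\,D_m^{-1}V_mD_m^{-1}&=X+\frac{X\Xi+\Xi X}{4m}+O(m^{-2}).
\end{align}
The spectrum of $X$ is simple. For large $m$, the matrix $X+(X\Xi+\Xi X)/4m$ is thus diagonalized by an orthogonal matrix $U_m$, analytic in $1/m$, whose columns tend to the $v_b$. Its eigenvalues are $\mu_b[1+s_b/2m+O(m^{-2})]$, and $U_{m+2}-U_m=O(m^{-2})$.

In the variables $w_m=U_m^TD_my_m$, the equation $\hat Hy=Ey$ becomes
\begin{equation}
w_{m+2}+w_{m-2}-2\,\mathrm{diag}(\lambda_b)\,w_m=(\mathcal Ew)_m,\qquad
\lambda_b=\frac{\mu_b}{2\beta\sqrt x}-\frac\zeta x,\quad x=m-s_b.\label{channels}
\end{equation}
With $q_m=1+\sqrt{\nu/m}$, the remainder obeys
\begin{equation}
\|(\mathcal Ew)_m\|\le Cm^{-2}\big(\|w_{m-2}\|+q_m\|w_m\|+\|w_{m+2}\|\big).\label{E}
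\end{equation}
For real $E$ the outward probability current does not depend on $m$. For bounded $w$ it equals
\begin{equation}
J=2\beta\,\mathrm{Im}\langle y_m,A_m^Ty_{m+2}\rangle=2\beta\lim_{m\to\infty}\mathrm{Im}\langle w_m,w_{m+2}\rangle.\label{J}
\end{equation}

\subsection{A single channel}

Consider one component of (\ref{channels}) with $\mathcal E=0$. The substitution $w_m\to(-1)^{m/2}\bar w_m$, $\zeta\to-\bar\zeta$ exchanges $b$ and $-b$ and preserves the current, so let $b>0$. Take $\zeta$ real for now.

The function $\lambda=\lambda_b$ decreases through $1$ at the turning point $x_t=\nu_b+O(1)$. Write $\lambda=\cosh\kappa$ for $x<x_t$ and $\lambda=\cos\theta$ for $x>x_t$. Put $S_b(m)=\int_x^{x_t}\kappa\,dx'$ for $x<x_t$, and $S_b=0$ otherwise. The WKB functions on the two sides are
\begin{equation}
W^\pm=\frac{e^{\pm S_b/2}}{\sqrt{\sinh\kappa}},\qquad
W^\pm=\frac{\exp\big(\pm\frac i2\int_{x_t}^x\theta\,dx'\big)}{\sqrt{\sin\theta}}.
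\end{equation}
I claim that, for $m$ beyond a large constant $m_1$, there are exact solutions $w_b^\pm$ with the following properties. Their Wronskian has modulus at least $1$, one has $\mathrm{Im}[\bar w_b^+(m)w_b^+(m+2)]=1$, and
\begin{align}
|w_b^\pm(m)|&\le Ch_b(m)e^{\pm S_b(m)/2},\qquad h_b=\big(|\lambda_b^2-1|+\nu^{-2/3}\big)^{-1/4},\label{wb}\\
|w_b^+(m)|&=W^+(m)\,[1+O(1/m)+o(1)]\qquad\text{at fixed }m.\label{wa}
\end{align}

\emph{Away from the turning point.} Let $|x-x_t|\ge L\nu_b^{1/3}$ with $L$ large, and put $d=\min(x,|x-x_t|)$. For $x<x_t$ one has $\kappa'\coth\kappa=O(1/d)$, while its derivative and $\kappa''$ are $O(d^{-2})$. Hence
\[
W^+(m\pm2)/W^+(m)=e^{\mp\kappa}\big[1-\kappa'\mp\kappa'\coth\kappa+O(d^{-2})\big].
\]
The terms linear in $\kappa'$ cancel in the sum of these two ratios. The same happens for $W^-$ and for $x>x_t$. Thus $W^\pm$ solve the recurrence with residual $O((1+\lambda)d^{-2})W^\pm$. Their Wronskian has modulus $2+O(1/d)$.

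Represent two consecutive values of an exact solution as $\alpha^+W^++\alpha^-W^-$. One step changes $\alpha^\pm$ by at most
\[
C\varrho_m\frac{|\alpha^+W^+|+|\alpha^-W^-|}{|W^\pm|},\qquad \varrho_m=\frac{1+\lambda}{d^2|\lambda^2-1|^{1/2}}.
\]
The sum of $\varrho$ from $m$ to infinity, omitting the window around $x_t$, is $O(1/m+L^{-3/2})$. By Gronwall's inequality, a solution that starts as one WKB function keeps that form to this relative accuracy, in any direction in which that function does not decrease relative to the other. Define $w^+$ by $(\alpha^+,\alpha^-)\to(1,0)$ at infinity and continue it inwards. Define $w^-$ by $(\alpha^+,\alpha^-)=(0,1)$ at $m_1$ and continue it outwards.

\emph{Near the turning point.} Inside the window, at fixed $L$, one has $\lambda=1-(x-x_t)/2\nu_b+O(\nu^{-4/3})$. In the variable $z=(x_t-x)/(4\nu_b)^{1/3}$, the recurrence is a central difference scheme for $w''=zw$ with step $O(\nu^{-1/3})$. Therefore $\nu^{-1/6}w$ and its difference quotient follow a solution of the Airy equation up to $o(1)$.

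Apart from a constant factor, $W^+$ is the leading asymptotic form of $\mathrm{Bi}+i\mathrm{Ai}$ for $z\to-\infty$. With a factor of the same modulus, it is also the leading form for $z\to+\infty$. Likewise $W^-$ matches $2\,\mathrm{Ai}$ for $z\to+\infty$. The relative matching errors are $O(L^{-3/2})+o(1)$. Fixing one large $L$ gives (\ref{wb}), and evaluating the Wronskian at $m_1$ gives its lower bound. Letting $\beta\to0$ and then $L\to\infty$ gives (\ref{wa}). This proves the claim.

\emph{Complex energies.} At fixed $\beta$, the construction extends continuously to a thin strip $0\le\mathrm{Im}\,\zeta\le\eta(\beta)$. On a finite range of $m$ this is immediate. In the tail $\mathrm{Im}\,\theta=x^{-1}\mathrm{Im}\,\zeta\,[1+O(\nu/x)]$, and the Gronwall estimate is uniform. The bounds (\ref{wb}) persist with each $S_b$ replaced by $S_b-\mathrm{Im}\,\zeta\,\ln(1+m/\nu)$.

\emph{The action.} One has $\int_0^1\mathrm{arccosh}(u^{-1/2})\,du=1$. Also, at fixed $m$, $\partial_\zeta S_1\to-\int_0^1du/\sqrt{u(1-u)}=-\pi$. It follows that
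\begin{equation}
S_{\pm1}(m)=\nu-\frac x2\ln\frac{4e\nu}{x}\mp\pi\zeta+o(1).\label{S}
\end{equation}
The same formula holds for the other channels with $\nu_b$ in place of $\nu$.

\subsection{Outgoing current}

For $|b|\ge2$ and $m\ge m_1$ one has $|\lambda_b|\ge\lambda_1$. The functions $\kappa$ of the channels $\pm1$ are pointwise ordered, and their integrals differ by $O(1)$. Hence, for all $b$ and $m\le m'$,
\begin{equation}
S_b(m)-S_b(m')\ge S_1(m)-S_1(m')-C.\label{order}
\end{equation}
Let $G$ be the diagonal Green function of the left side of (\ref{channels}). Its entries are $w_b^-(m_<)w_b^+(m_>)$ divided by the Wronskian. With $h=\max_bh_b$, equations (\ref{wb}) and (\ref{order}) give
\[
\|G(m,m')\|\le Ch(m)h(m')e^{-|S_1(m)-S_1(m')|/2}.
\]
Use the norm $\sup_{m\ge m_0}\|w_m\|/\varpi_m$, where $\varpi_m=h(m)e^{S_1(m)/2}$. Since $\varpi_{m\pm2}\le Cq_m\varpi_m$, equation (\ref{E}) shows that $G\mathcal E$, summed over $m'>m_0$, has norm at most
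\begin{equation}
C\sum_{m'>m_0}\frac{q_{m'}h(m')^2}{m'^2}\le C\delta,\qquad\delta=\frac1{m_0}+\nu^{-2/3}.\label{small}
\end{equation}
Here I used $qh^2\le C$ for $m'<\nu/2$ and $qh^2\le C\nu^{1/3}$ elsewhere.

For $c\in\mathbb C^N$, let $w^{(0)}$ have components $c_bw_b^+(m)/w_b^+(m_0)$. Its norm is at most $C\|c\|/\varpi_{m_0}$. The equation $w=w^{(0)}+G\mathcal Ew$ is solved by a convergent Neumann series, and $w$ satisfies (\ref{channels}) for $m>m_0$. This \emph{outgoing solution} has three properties.

First, $w_{m_0}=c+O(\delta)\|c\|$, so $y_{m_0}$ can be prescribed freely. Moreover $y_{m_0+2}=Ry_{m_0}$ with $R=O(\beta)$, because $\varpi_{m_0+2}/\varpi_{m_0}=O(\beta)$.

Second, it is continuous in $\zeta$ in the strip. For $\mathrm{Im}\,\zeta>0$ it is square summable, since $\|y_m\|^2=O(m^{-1-\mathrm{Im}\,\zeta})$.

Third, for real $\zeta$ its $b$-th component is asymptotic at infinity to $w_b^+$ times $c_b/w_b^+(m_0)+O(\delta)\|c\|/\varpi_{m_0}$. Indeed, the correction is bounded by the sum (\ref{small}), because $S_b\ge S_1-C$. By (\ref{S}), the first term is exponentially negligible for $|b|\ge2$. Thus (\ref{J}) gives
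\begin{equation}
\frac J{2\beta}=\sum_{b=\pm1}\frac{|c_b|^2}{|w_b^+(m_0)|^2}+[O(1/m_0)+o(1)]\frac{\|c\|^2}{\varpi_{m_0}^2}.\label{J2}
\end{equation}

Now choose disjoint closed intervals $I_k$ centered at the $E_k$, with lengths a fixed multiple of $\beta$. For $E$ in or just above $I_k$, I seek an outgoing solution of
\begin{equation}
(\hat H-E)y=\tau(E)\,\Phi_k,\qquad\langle\Phi_k,y\rangle=1.\label{src}
\end{equation}
The relation $y_{m_0+2}=Ry_{m_0}$ makes this a finite linear system. Write $y=\Phi_k+y'+y''$, where $y'$ is dark and orthogonal to $\Phi_k$, and $y''$ is orthogonal to all dark states. The equation for $y''$ gives $\|y''\|=O(\beta)(1+\|y'\|)$. The equation for $y'$ reads $(T+2\zeta)y'=O(\|y''\|)$, and $T+2\zeta$ has a bounded inverse on that subspace. The solution is therefore unique and continuous in $E$, with $y',y''=O(\beta)$.

Downward induction in (\ref{jacobi}), starting from $R=O(\beta)$, gives $y_m=\beta[V_m^{-1}+O(\beta)]A_{m-2}y_{m-2}$ for $N\le m\le m_0$. Consequently
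\[
y_{m_0}=\beta^{(m_0-N+2)/2}\big[\chi_k(N-2)f_{m_0}+O(\beta)\big].
\]
By (\ref{PF}), $\|c\|\le C|c_{\pm1}|$ and
\[
|c_{\pm1}|^2=m_0\beta^{m_0-N+2}\chi_k(N-2)^2\langle v,f_{m_0}\rangle^2\,[1+O(1/m_0)+o(1)].
\]
To the same accuracy, (\ref{wa}) and (\ref{S}) give
\[
|w^+_{\pm1}(m_0)|^{-2}=\frac{\mu}{2\beta}\Big(\frac\mu\beta\Big)^{m_0-s}m_0^{(s-1)/2}\Big(\frac e{m_0}\Big)^{m_0/2}e^{-\nu\pm\pi\zeta}.
\]
Since $\varpi_{m_0}$ is comparable to $|w^+_{\pm1}(m_0)|$, the error in (\ref{J2}) is a relative one. Hence
\begin{equation}
\frac{J}{\chi_k(N-2)^2\cosh(\pi\zeta)\,\mu(\mu/\beta)^{N-2-s}e^{-\nu}}=K_{m_0}[1+O(1/m_0)+o(1)].\label{J3}
\end{equation}

For $\mathrm{Im}\,E>0$ the solution of (\ref{src}) is $\tau(\hat H-E)^{-1}\Phi_k$, so neither it nor its boundary value depends on $m_0$. As $\beta\to0$, every limit point of the left side of (\ref{J3}) therefore equals $K_{m_0}[1+O(1/m_0)]$ for every large $m_0$. Each $K_{m_0}$ is positive by (\ref{PF}). This proves that $K_m=K[1+O(1/m)]$ with $0<K<\infty$, and that
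\begin{equation}
J(E)=\gamma_k\frac{\cosh\pi\zeta}{\cosh\pi\zeta_k}\,[1+o(1)]\qquad\text{uniformly on }I_k.\label{J4}
\end{equation}

\subsection{Decay law}

Let $F(E)=\langle\Phi_k,(\hat H-E)^{-1}\Phi_k\rangle$. By the Schur complement formula,
\begin{equation}
\tau(E)=\frac1{F(E)}=E_k-E-\Sigma(E),\qquad\Sigma(E)=\int\frac{d\Omega(E')}{E'-E},
\end{equation}
where $\Omega$ is a positive measure of mass $\|(\hat H-E_k)\Phi_k\|^2=O(\beta^2)$. For real $E$, take the scalar product of (\ref{src}) with $y$ over the blocks $m\le m_0$. Its imaginary part gives $\mathrm{Im}\,\tau=-J/2$. Since $\tau$ is continuous up to $I_k$, the measure $\Omega$ is absolutely continuous inside $I_k$, with density $J/2\pi$.

First-order perturbation theory provides a fixed vector $\Phi_k'$, supported on $m\le N$, such that
\begin{equation}
(\hat H-E_k)(\Phi_k+\beta\Phi_k')=O(\beta^2).\label{quasi}
\end{equation}
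Hence $F(E_k+i\beta)=i\beta^{-1}[1+O(\beta)]$, and
\begin{equation}
\int\frac{d\Omega(E)}{(E-E_k)^2+\beta^2}=\frac{\mathrm{Im}\,\Sigma(E_k+i\beta)}\beta=O(\beta).\label{far}
\end{equation}
For $E$ in the middle half of $I_k$ it follows that $\Sigma(E+i\gamma_k)=o(\beta)$. Indeed, the interior of $I_k$ contributes $O(\gamma_k\ln(\beta/\gamma_k))$, and the rest contributes $O(\beta^{3/2})$ by the Cauchy--Schwarz inequality. By continuity, $\mathrm{Re}\,\tau(E_*+i\gamma_k)=0$ for some $E_*=E_k+o(\beta)$.

Put $E=E_*+\gamma_ku$ and consider the signed measure $\gamma_k^{-2}d\Omega-du/2\pi$. By (\ref{J4}) its density tends to zero uniformly on bounded sets of $u$. By (\ref{J4}) and (\ref{far}), its total variation with weight $(1+u^2)^{-1}$ also tends to zero. The Hilbert transform is bounded on $L^2$, so locally in $L^2(du)$
\[
\gamma_k^{-1}\tau(E_*+\gamma_ku+i0)\longrightarrow-u-i/2.
\]
The rescaled spectral density $\gamma_k\mathrm{Im}F/\pi$ of $\Phi_k$ thus converges locally in measure to $[2\pi(u^2+1/4)]^{-1}$. This Lorentzian has unit mass, so by Scheff\'e's lemma the spectral measures converge in total variation. Taking Fourier transforms,
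\begin{equation}
\sup_{t\ge0}\big|\langle\Phi_k,e^{-i\hat Ht}\Phi_k\rangle-e^{-iE_*t-\gamma_kt/2}\big|\to0.\label{amp}
\end{equation}

Finally, let $\Pi_k$ be the spectral projector of $\hat H$ on $I_k$. Equation (\ref{quasi}) gives $\Pi_k\Phi_l=\delta_{kl}\Phi_k+O(\beta)$. A fixed vector $\psi$ of finite support that is orthogonal to the dark states equals $V\psi'$, with $\psi'$ of finite support. Then $\Pi_k\psi=\Pi_k\hat H\psi'+O(\beta)=O(\beta)$. The subspace with at most $n_*$ photons has a finite orthonormal basis made of the $\Phi_l$ and of such vectors $\psi$. Since $|\mathbf1,0\rangle=\sum_k\chi_k(0)\Phi_k$, one has, uniformly in $t$,
\[
P(t)=\sum_k\chi_k(0)^2|\langle\Phi_k,e^{-i\hat Ht}\Phi_k\rangle|^2+O(\beta).
\]
Together with (\ref{amp}), this proves Result 1.

\subsection{Two-level atom}

For $N=2$ one has $\mu=g_1\equiv g$, $s=0$, $\zeta_1=0$ and $2\langle v,f_m\rangle^2=\|f_m\|^2$. For $m=4l$, the recursion (\ref{f}) and Stirling's formula give
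\[
g^m\|f_m\|^2=\prod_{i=0}^{l-1}\frac{(4i+1)(4i+2)(4i+3)}{4i+4}=\frac{(4l)!}{16^l\,l!^2}\simeq\sqrt{\frac8{\pi m}}\Big(\frac me\Big)^{m/2}.
\]
Thus $K=\sqrt{8/\pi}$, and the vacuum decays at the rate
\begin{equation}
\gamma=\sqrt{8/\pi}\;g\,\exp(-4g^2/\varepsilon^2).\label{two}
\end{equation}

\subsection{Atomic network and harmonic coupling}

A network of $N-1$ identical $2$-level atoms is a ladder with $g_j=g\sqrt{j(N-j)}$ \cite{source}. Here $X$ is $2g$ times a component of a half-integer spin, so $\mu=g$. The symmetry $j\to N+1-j$ gives $s=N/2-1$. Therefore
\begin{equation}
\gamma_k\propto g\,(g/\varepsilon)^{N/2-1}\exp(-4g^2/\varepsilon^2).
\end{equation}
The barrier has no collective enhancement. Each added pair of atoms leaves the exponent unchanged and shortens the lifetime by one power of $\varepsilon/g$.

For the harmonic coupling $g_j=g\sqrt j$, the numbers $\mu_b/g$ are the zeros of the Hermite polynomial $He_N$. For large $N$ this gives $\nu\simeq\pi^2g^2/(N\varepsilon^2)$. The exponent falls as $1/N$, consistently with the absence of a blockade for the harmonic oscillator detector \cite{Nlevel}.

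\subsection{Arbitrary monitored detector}

\textbf{Result 2.} \emph{For any evolution (\ref{Hgen})--(\ref{master}) with $\|X(t)\|,\|Y(t)\|\le\bar g$ and the field initially in vacuum,
\begin{equation}
\int_0^\infty P(t)\,dt\le\frac{\sqrt{2\pi}+o(1)}{\bar g}\exp\Big(\frac{4\bar g^2}{\varepsilon^2}\Big)\qquad(\varepsilon/\bar g\to0).\label{bound}
\end{equation}
The term $o(1)$ depends only on $n_*$ and $\varepsilon/\bar g$.}

The leading term is exactly $4/\gamma$, with $\gamma$ given by (\ref{two}) at $g=\bar g$. By Result 1, the unmonitored $2$-level atom achieves at least $[1-o(1)]/\gamma$. The bound is thus sharp in both its exponent and its power of $\varepsilon$.

The idea of the proof is that a bounded force cannot reverse the squeezing flow at large quadratures. Put $c=\bar g^2/8\beta^2$, $\hat\xi_\pm=\hat x_\pm/\sqrt c$ and $t'=2\beta t$. The moments of $\hat n$ stay finite at finite times, and operators of the detector commute with those of the field. For a smooth function $Q$ with compactly supported derivative,
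\[
\frac{d\langle Q(\hat\xi_+)\rangle}{dt'}=\Big\langle\Big(\hat\xi_++\frac Y{\bar g}\Big)Q'(\hat\xi_+)\Big\rangle,\qquad
\frac{d\langle Q(\hat\xi_-)\rangle}{dt'}=-\Big\langle\Big(\hat\xi_-+\frac X{\bar g}\Big)Q'(\hat\xi_-)\Big\rangle.
\]
Suppose $Q$ is even, vanishes on $[-1,1]$ and is nondecreasing in $|\xi|$. Then $\pm d\langle Q(\hat\xi_\pm)\rangle/dt'\ge\langle(|\hat\xi_\pm|-1)|Q'(\hat\xi_\pm)|\rangle$. Integrate this over time and pass to monotone limits. For $\hat\xi_+$ take $Q=2\arctan\sqrt{|\xi|-1}$, which is bounded by $\pi$. For $\hat\xi_-$ take $Q=\ln[c^2(|\xi|-1)]$ on $|\xi|\ge r\equiv1+c^{-2}$, whose vacuum average is $O(e^{-c}\ln c)$. This gives
\begin{equation}
\int_0^\infty\langle p(\hat\xi_+)\rangle\,dt'\le\pi,\qquad
\int_0^\infty\mathrm{Prob}(|\xi_-|\ge r)\,dt'=O(e^{-c}\ln c),\label{dwell}
\end{equation}
where $p(\xi)=\sqrt{|\xi|-1}/|\xi|$ for $|\xi|>1$ and $p=0$ otherwise.

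Next I split each Fock state into two parts controlled by (\ref{dwell}). Let $\varphi_n(\xi)$ be its normalized wave function in the variable $\xi_+$. With the principal square root, define
\[
B(u)=\varphi_n(u)\,e^{cr\sqrt{1-u^2}}\quad(|u|<1),\qquad
\Theta(z)=\frac{e^{-cr\sqrt{1-z^2}}}{2\pi i}\int_{-1}^1\frac{B(u)\,du}{u-z}.
\]
Set $\psi_-(\xi)=\Theta(\xi+i0)-\Theta(\xi-i0)$ and $\psi_+=\varphi_n-\psi_-$.

Since $\mathrm{Re}\sqrt{1-z^2}\ge|\mathrm{Im}\,z|$, the functions $e^{\mp icrz}\Theta$ belong to the Hardy space $H^2$ of the upper and lower half-planes, respectively. By the Paley--Wiener theorem, $\psi_-$ contains only wave numbers of modulus at least $cr$. In other words, it is supported in $|\xi_-|\ge r$. Its norm obeys $\|\psi_-\|\le\|B\|\le e^{cr}$.

By the Plemelj formula, $\psi_+$ vanishes for $|\xi|<1$. For $|\xi|>1$,
\[
|\psi_-(\xi)|=\frac1\pi\Big|\sin\big(cr\sqrt{\xi^2-1}\big)\int_{-1}^1\frac{B(u)\,du}{\xi-u}\Big|.
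\]
Let $B_0=(\pi/c)^{1/4}e^c$. Rescale $u$ by $\sqrt c$ and use $\sqrt{1-u^2}\le1-u^2/2$. One finds that $B\,du/B_0$ has bounded total variation and concentrates at $u=0$. Its mass tends to $\delta_{n0}$ by the orthogonality of Hermite functions.

After division by $B_0$, the part $|u|<1/2$ of the last integral is therefore $O(1/|\xi|)$ and tends to $\delta_{n0}/\xi$. The remaining part is at most an exponentially small multiple of $\ln[(|\xi|+1)/(|\xi|-1)]$. The tail of $\varphi_n$ is negligible as well. Dominated convergence and the Riemann--Lebesgue lemma give
\begin{equation}
\frac1{B_0^2}\int_{|\xi|>1}\frac{|\psi_+|^2}p\,d\xi\longrightarrow\frac{\delta_{n0}}{\pi^2}\int_1^\infty\frac{d\xi}{\xi\sqrt{\xi-1}}=\frac{\delta_{n0}}\pi.
\end{equation}

The Cauchy--Schwarz inequality gives $|\psi_+\rangle\langle\psi_+|\le p(\hat\xi_+)\int|\psi_+|^2p^{-1}d\xi$. For the reduced field state $\hat\rho_f$, equation (\ref{dwell}) now yields
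\[
\int_0^\infty\langle\psi_+|\hat\rho_f|\psi_+\rangle\,dt'\le B_0^2[\delta_{n0}+o(1)],\qquad
\int_0^\infty\langle\psi_-|\hat\rho_f|\psi_-\rangle\,dt'=O(e^c\ln c)=o(B_0^2).
\]
By the triangle inequality, $\int_0^\infty\langle n|\hat\rho_f|n\rangle\,dt'\le B_0^2[\delta_{n0}+o(1)]$. Summing over $n\le n_*$ and dividing by $2\beta$ proves (\ref{bound}).

The exponent $2c$ has a simple meaning. A state confined to $|\xi_-|\le1$ must have some probability in $|\xi_+|>1$, and by Fuchs's asymptotics for prolate spheroidal functions the minimum is $\simeq4\sqrt{\pi c}\,e^{-2c}$ \cite{fuchs}. The $2$-level atom thus leaks with the exponent set by the uncertainty principle.

\section{Discussion and future directions}\label{future}

For the ratio $g/\varepsilon=10$ used in the numerical example of \cite{source}, the exponent of a $2$-level atom is $400$, so the blockade is perfect for practical purposes. The exponent drops to $16$ at $g=2\varepsilon$, and it is much smaller for long harmonic ladders. Since it depends on the \emph{smallest} positive dipole eigenvalue, strong individual couplings do not guarantee a long lifetime. For odd $N$ the matrix $X$ has a zero eigenvalue and the corresponding channel has no barrier, in agreement with the parity rule of \cite{Nlevel}.

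Result 1 is asymptotic at fixed $N$ and fixed couplings, and I have not estimated the speed of convergence in (\ref{law}). It assumes exact resonance and no dissipation. Both results assume a lossless cavity and start from RWA Hamiltonians. In other parametric oscillators, terms neglected by the RWA can dominate exponentially small tunneling amplitudes \cite{dykman}, so their role here deserves a separate study. It also remains open whether the factor four between (\ref{two}) and (\ref{bound}) can be removed.

\section{Summary}\label{summary}

The rule that a resonant detector with even $N$ admits at most $N-2$ Casimir photons holds for a time of order $\mu^{-1}(\varepsilon/\mu)^{N-2-s}\exp(4\mu^2/\varepsilon^2)$. On that scale the blockade decays as a sum of $N/2$ exponentials, whose weights and rates were determined. Adding pairs of identical atoms does not raise the exponent. At a given coupling strength and weak modulation, no detector, control or feedback can outlast a single resonant $2$-level atom by more than a factor of four.

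\begin{thebibliography}{99}
\bibitem{rev} V. V. Dodonov, Physics \textbf{2}, 67 (2020); Physics \textbf{7}, 10 (2025).
\bibitem{pla} V. V. Dodonov, Phys. Lett. A \textbf{207}, 126 (1995).
\bibitem{Nlevel} A. V. Dodonov and V. V. Dodonov, Phys. Rev. A \textbf{86}, 015801 (2012).
\bibitem{source} A. V. Dodonov, \emph{Continuous intracavity monitoring of the dynamical Casimir effect}, Phys. Scr. \textbf{87}, 038103 (2013).
\bibitem{2level} A. V. Dodonov and V. V. Dodonov, arXiv:1112.0523.
\bibitem{sousa} I. M. de Sousa and A. V. Dodonov, arXiv:1504.02413.
\bibitem{lie} C. A. Gonz\'alez-Guti\'errez \emph{et al.}, arXiv:1712.01998.
\bibitem{law} C. K. Law, Phys. Rev. A \textbf{49}, 433 (1994).
\bibitem{berez} Yu. M. Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators} (AMS, Providence, 1968), Chap. VII.
\bibitem{leroux} C. Leroux, L. C. G. Govia and A. A. Clerk, Phys. Rev. Lett. \textbf{120}, 093602 (2018).
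\bibitem{agarwal} R. Guti\'errez-J\'auregui and G. S. Agarwal, arXiv:2011.04143.
\bibitem{alsing} P. Alsing, D.-S. Guo and H. J. Carmichael, Phys. Rev. A \textbf{45}, 5135 (1992); H. J. Carmichael, Phys. Rev. X \textbf{5}, 031028 (2015).
\bibitem{karm} T. Karmstrand, G. Johansson and R. Guti\'errez-J\'auregui, arXiv:2403.02417.
\bibitem{peano} V. Peano and M. Thorwart, arXiv:1007.5289.
\bibitem{braun} P. A. Braun, Rev. Mod. Phys. \textbf{65}, 115 (1993).
\bibitem{costin} O. Costin and R. D. Costin, arXiv:math/0608413; J. S. Geronimo, arXiv:0905.1684.
\bibitem{friedrichs} K. O. Friedrichs, Commun. Pure Appl. Math. \textbf{1}, 361 (1948).
\bibitem{kato} T. Kato, Studia Math. \textbf{31}, 535 (1968).
\bibitem{aizenberg} L. Aizenberg, \emph{Carleman's Formulas in Complex Analysis} (Kluwer, Dordrecht, 1993).
\bibitem{fuchs} W. H. J. Fuchs, J. Math. Anal. Appl. \textbf{9}, 317 (1964).
\bibitem{dykman} V. Peano, M. Marthaler and M. I. Dykman, arXiv:1203.4803.
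\end{thebibliography}

\end{document}
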